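# Open Schulz-Shastry-Luttinger liquids without fine-tuning: exact spectrum, Casimir bounds and Friedel oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Schulz-Shastry-Luttinger liquid with Dirichlet boundaries for all strictly stable couplings. The existing solution is confined to a fine-tuned hypersurface, and this fine-tuning was argued to be necessary. We show that it is not. Our solution covers any number of channels with any positive-definite quadratic Hamiltonian, and gives the spectrum, the eigenmodes, the ground-state energy and the density correlations. It also yields two sharp criteria. The Casimir energy of the open system is at least one quarter of its (negative) value on a ring, with equality exactly at fine-tuning. Conformal towers with Haldane's velocities, and Friedel envelopes given by chord functions, survive if and only if the velocity matrices of right and left movers commute.

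---

Open boundaries are a standard probe of one-dimensional (1d) quantum liquids. In an ordinary Luttinger liquid [1], a wall reflects each sound mode into its mirror image. The spectrum then consists of equidistant towers, and Friedel oscillations decay as powers of a chord function [2]. The $1/L$ term of the ground-state energy, or Casimir energy, is one quarter of that of a ring [3].

Schulz-Shastry liquids [4,5] couple the density of one channel to the current of another. They describe, among other systems, the anyonic phase of nearly saturated zigzag spin chains [6]. Perković, Bonkhoff and Posske [7] recently diagonalized the two-channel model on a ring for all stable couplings. For Dirichlet boundaries they concluded that the couplings must be fine-tuned, and solved that case.

Several ingredients for going further exist elsewhere. Closest to our problem, Krive et al. [8] derived a spectral equation for a two-channel wire with Rashba coupling, whose ends mix spin and charge plasmons. Orthogonal gluing of modes with unequal velocities is familiar from wire junctions [9]. Secular determinants and their vacuum energies are standard on quantum graphs [10]. For networks of free scalars, Zhao et al. [11] proposed Casimir bounds, supported by examples, and our lower bound has the form of theirs.

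Here, we remove the fine-tuning for an arbitrary number of channels. We prove sharp two-sided bounds on the Casimir energy and identify both cases of equality. We also obtain the exact Friedel profile and determine precisely when it has the usual chord form. All statements concern the quadratic continuum Hamiltonian.

We define the model in Sec. I and diagonalize it in Sec. II, with explicit formulas for two chains in Sec. II D. Section III treats density correlations and Friedel oscillations. Three technical steps are carried out in the Supplemental Material.

## I. Model

Let $\phi$ and $\theta$ be $n$-component fields with $\Pi=\theta'/\pi$ and $[\phi_j(x),\Pi_k(y)]=i\delta_{jk}\delta(x-y)$. A prime on a field denotes $\partial_x$. We consider

$$
H=\frac1{2\pi}\int dx\,\Phi'^TM\Phi',\qquad \Phi=\begin{pmatrix}\phi\\ \theta\end{pmatrix},\qquad M=\begin{pmatrix}U&B^T\\ B&W\end{pmatrix}, \tag{1}
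$$

where $M$ is any real, symmetric, positive-definite matrix. The model of Ref. [7] is the case $n=2$ with

$$
U=\mathrm{diag}(v_j/K_j),\qquad W=\mathrm{diag}(v_jK_j),\qquad B=\frac1{4\pi}\begin{pmatrix}0&g_2\\ g_1&0\end{pmatrix}. \tag{2}
$$

For this case we define, with $i\ne j$,

$$
q_j=\frac{g_j}{4\pi}\sqrt{\frac{K_j}{v_1v_2K_i}},\qquad \bar v_j=v_j\sqrt{1-q_j^2},\qquad \lambda=v_1q_1+v_2q_2 . \tag{3}
$$

Positivity of $M$ means $|q_j|<1$, and the fine-tuning of Ref. [7] is $\lambda=0$.

The equations of motion are $\partial_t\Phi=\eta M\Phi'$ with $\eta=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Eliminating $\theta$ gives

$$
W^{-1}\partial_t^2\phi=\Lambda\,\partial_t\phi'+\bar U\phi'',\qquad \Lambda=W^{-1}B+B^TW^{-1},\qquad \bar U=U-B^TW^{-1}B. \tag{4}
$$

For Eq. (2), $\Lambda$ is off-diagonal with entries $\lambda/\sqrt{v_1K_1v_2K_2}$. We therefore call the general model fine-tuned if $\Lambda=0$.

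At a Dirichlet wall the left-hand side of Eq. (4) vanishes. A sine expansion also has $\phi''=0$ there, so it solves Eq. (4) only for $\Lambda=0$. This is the obstruction met in Ref. [7]. However, only the sum of the two terms on the right has to vanish. That is a condition on the solutions, and we now show that it does not restrict the couplings.

## II. Diagonalization

### A. Flux-Tube Attachment and Periodic Boundary Conditions

For every $M>0$ there are unique real matrices $\Theta=-\Theta^T$ and $\mathcal K,V_+,V_->0$ such that the fields

$$
\tilde\theta=\theta-\Theta\phi,\qquad \psi_\pm=\frac1{\sqrt2}\left(\mathcal K^{-1/2}\phi\mp\mathcal K^{1/2}\tilde\theta\right) \tag{5}
$$

bring the Hamiltonian and the equations of motion to the form

$$
H=\frac1{2\pi}\int dx\sum_{\pm}\psi_\pm'^TV_\pm\psi_\pm',\qquad \partial_t\psi_\pm=\mp V_\pm\psi_\pm'. \tag{6}
$$

This type of parametrization is known from toroidal compactification and quantum Hall edges [12]. We derive it in the form needed here.

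The matrix $\eta M$ is similar to $M^{1/2}\eta M^{1/2}$, so it has $n$ negative and $n$ positive eigenvalues. Let $\mathcal E_+$ and $\mathcal E_-$ be the respective invariant subspaces. If $\eta Me=\mu e$, then $f^TMe=\mu f^T\eta e$ for every $f$. Hence the two subspaces are orthogonal for both $M$ and $\eta$. Moreover, $\eta$ is negative definite on $\mathcal E_+$ and positive definite on $\mathcal E_-$.

Vectors with $\phi=0$ are $\eta$-null, so each subspace is a graph $\theta=Y_\pm\phi$. Orthogonality gives $Y_+=-Y_-^T$, and definiteness makes the symmetric part of $Y_-$ positive. Thus $Y_\pm=\Theta\mp\mathcal K^{-1}$, which defines $\Theta$ and $\mathcal K$. Now $\mathcal E_\pm$ is the subspace $\psi_\mp=0$, we have $\Phi^T\eta\Phi=|\psi_-|^2-|\psi_+|^2$, and $M$ splits into two positive blocks $V_\pm$. This proves Eq. (6). Uniqueness follows because Eq. (6) identifies $\psi_\mp=0$ as the spectral subspaces of $\eta M$.

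The commutator of two components of $\tilde\theta'$ is proportional to $\Theta+\Theta^T=0$. The flux-tube attachment in Eq. (5) is therefore canonical for all couplings.

We write $A_\pm=V_\pm^{-1}$ and $A=A_++A_-$. Comparing $\partial_t\phi=W\theta'+B\phi'$ with Eq. (6), and minimizing the energy density over $\theta'$, gives

$$
\begin{aligned}
W&=\tfrac12\mathcal K^{1/2}(V_++V_-)\mathcal K^{1/2},\\
B+W\Theta&=\tfrac12\mathcal K^{1/2}(V_--V_+)\mathcal K^{-1/2},\\
\bar U&=2\,\mathcal K^{-1/2}A^{-1}\mathcal K^{-1/2}.
\end{aligned} \tag{7}
$$

It follows that $\mathcal K^{1/2}\Lambda\mathcal K^{1/2}=\{(V_++V_-)^{-1},V_--V_+\}$. The anticommutator with a positive matrix is injective, so

$$
\Lambda=0\iff V_+=V_- . \tag{8}
$$

Let $c_a^\pm$ be the eigenvalues of $V_\pm$ and $E_a^\pm$ the corresponding projectors. On a ring the frequencies are $2\pi kc_a^\pm/L$, and the Casimir energy of the oscillators is

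$$
E_{\rm ring}=-\frac{\pi}{12L}\,\mathrm{tr}\,(V_++V_-). \tag{9}
$$

### B. Open Boundary Conditions

We impose $\phi(0)=\phi_0$ and $\phi(L)=\phi_0-\gamma-\pi N$, with constants $\phi_0,\gamma$ and particle numbers $N\in\mathbb Z^n$. The currents $j_\pm=\partial_t\psi_\pm$ then obey $j_++j_-=0$ at both walls. The energy current $(|j_+|^2-|j_-|^2)/2\pi$ vanishes there for all couplings.

An oscillation with time dependence $e^{-i\omega t}$ that satisfies the condition at $x=0$ has the form

$$
\psi_+=e^{i\omega xA_+}z,\qquad \psi_-=-e^{-i\omega xA_-}z,\qquad z\in\mathbb C^n .
$$

The condition at $x=L$ requires $R(\omega)z=z$, where $R$ is the round-trip matrix. The frequencies $\omega_k$ are thus the positive roots of

$$
\det\left[1-R(\omega)\right]=0,\qquad R(\omega)=e^{i\omega LA_-}e^{i\omega LA_+}. \tag{10}
$$

We choose the fixed vectors such that $Lz_k^\dagger Az_l=\pi\delta_{kl}/\omega_k$ whenever $\omega_k=\omega_l$. The solution for arbitrary $M>0$ is then

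$$
\begin{aligned}
\phi(x,t)&=\phi_{\rm cl}(x)+\sum_k\left[f_k(x)e^{-i\omega_kt}\beta_k+\mathrm{h.c.}\right],\qquad \phi_{\rm cl}=\phi_0-(\gamma+\pi N)\frac xL,\\
f_k(x)&=\frac{\mathcal K^{1/2}}{\sqrt2}\left(e^{i\omega_kxA_+}-e^{-i\omega_kxA_-}\right)z_k,
\end{aligned} \tag{11}
$$

$$
H=\frac{(\gamma+\pi N)^T\bar U(\gamma+\pi N)}{2\pi L}+\sum_k\omega_k\left(\beta_k^\dagger\beta_k+\tfrac12\right). \tag{12}
$$

The mode functions of $\theta$ follow from Eq. (5). We prove in Sec. S1 that the modes are complete and that the $\beta_k$ are canonical bosons.

All roots of Eq. (10) are real, because $\|R\|<1$ in the upper half-plane and $\|R^{-1}\|<1$ in the lower one. For real $\omega$ the matrix $R$ is unitary and analytic. Its eigenvalues $e^{i\chi_a(\omega)}$ can therefore be chosen analytic [13], with $\chi_a(0)=0$. From $-iR^{-1}\partial_\omega R=L(A_++R^{-1}A_-R)$ we get

$$
\partial_\omega\chi_a=Lz^\dagger Az>0
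$$

for the normalized eigenvector $z$. The order of each root hence equals its number of modes. Since $\sum_a\chi_a=\omega T$ with $T=L\,\mathrm{tr}A$, the number of frequencies in $(0,\omega]$ obeys

$$
\frac{\omega T}{2\pi}-n<\mathcal N(\omega)\le\frac{\omega T}{2\pi}. \tag{13}
$$

### C. Ground-State Energy

Set $P(\nu)=R(i\nu)=e^{-\nu LA_-}e^{-\nu LA_+}$ and $h(\nu)=\ln\det[1-P(\nu)]$. We show in Sec. S2 that, as $\epsilon\to0$,

$$
\frac12\sum_k\omega_ke^{-\epsilon\omega_k}=\frac{T}{4\pi\epsilon^2}+E_C+o(1),\qquad E_C=\frac1{2\pi}\int_0^\infty h(\nu)\,d\nu . \tag{14}
$$

The first term is the bulk energy, which is the same on the ring.

Let $u_1,\dots,u_n$ be the eigenvalues of $\mathcal K\bar U$, or equivalently of $2A^{-1}$. These are the velocities that Haldane's relation [1] assigns to a Luttinger matrix $\mathcal K$ and a density stiffness $\bar U$. The Casimir energy obeys

$$
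\boxed{\ \frac14E_{\rm ring}\le E_C\le-\frac{\pi}{24L}\sum_au_a\ } \tag{15}
$$

*The left inequality is an equality if and only if the model is fine-tuned. The right inequality is an equality if and only if $[V_+,V_-]=0$.*

For the proof we use the Araki-Lieb-Thirring inequality [14]. For positive matrices $X,Y$, $r\ge1$ and $p>0$, it states that

$$
\mathrm{tr}\,(Y^{1/2}XY^{1/2})^{rp}\le\mathrm{tr}\,(Y^{r/2}X^rY^{r/2})^{p}.
$$

First take $X=e^{-\nu LA_-/r}$, $Y=e^{-\nu LA_+/r}$ and $p=k$, and let $r\to\infty$ with the Lie product formula. Then take $X=e^{-\nu LA_-}$, $Y=e^{-\nu LA_+}$, $r=k$ and $p=1$. Together with the Cauchy-Schwarz inequality, these two choices give

$$
\mathrm{tr}\,e^{-k\nu LA}\le\mathrm{tr}\,P^k\le\mathrm{tr}\left(e^{-k\nu LA_-}e^{-k\nu LA_+}\right)\le\frac12\sum_\pm\mathrm{tr}\,e^{-2k\nu LA_\pm}. \tag{16}
$$

We insert these bounds in $h=-\sum_{k\ge1}\mathrm{tr}P^k/k$ and integrate term by term. With $\sum_kk^{-2}=\pi^2/6$ this yields

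$$
\frac{\pi}{12L}\mathrm{tr}A^{-1}\le-E_C\le\frac{\pi}{48L}\mathrm{tr}(V_++V_-),
$$

which is Eq. (15).

Equality in Eq. (15) forces equality in the corresponding $k=1$ bound for all $\nu>0$. In the Frobenius norm, the two deficits are

$$
\frac12\sum_\pm\mathrm{tr}\,e^{-2\nu LA_\pm}-\mathrm{tr}P=\frac12\left\|e^{-\nu LA_+}-e^{-\nu LA_-}\right\|^2,
$$

$$
\mathrm{tr}P-\mathrm{tr}\,e^{-\nu LA}=\frac{(\nu L)^4}{24}\left\|[A_+,A_-]\right\|^2+O(\nu^5).
$$

The first vanishes only for $A_+=A_-$, which is fine-tuning by Eq. (8). The second vanishes identically only for $[A_+,A_-]=0$. Conversely, each condition turns the corresponding bounds in Eq. (16) into equalities for all $k$. This completes the proof.

### D. Two Chains

For Eq. (2), let $\sigma=\bar v_1+\bar v_2$ and define

$$
\kappa=\frac{\sigma}{\sqrt{\sigma^2+\lambda^2}},\qquad b=\frac{\lambda\sqrt{\bar v_1\bar v_2}}{\sigma}.
$$

As verified in Sec. S3, the matrices of Sec. II A are $\mathcal K=\mathrm{diag}(\mathcal K_1,\mathcal K_2)$ and

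$$
\mathcal K_j=\frac{\kappa K_j}{\sqrt{1-q_j^2}},\qquad V_\pm=\begin{pmatrix}\bar v_1/\kappa&\mp b\\ \mp b&\bar v_2/\kappa\end{pmatrix},\qquad \Theta_{12}=\frac{v_1q_1\bar v_2-v_2q_2\bar v_1}{\sigma\sqrt{v_1K_1v_2K_2}}. \tag{17}
$$

For the zigzag chain, $K_j=1$, $v_1=v_2$ and $q_1=-q_2=\alpha/\pi$. Then $\pi\Theta_{12}$ reduces to the statistical parameter $\alpha$.

Both $V_\pm$ have the bulk velocities $\tilde v_1\ge\tilde v_2$ as eigenvalues, where $(\tilde v_1\pm\tilde v_2)^2=(\bar v_1\pm\bar v_2)^2+\lambda^2$. Equation (10) becomes

$$
\sin(\omega Ls)=\pm\rho\sin(\omega Ld), \tag{18}
$$

$$
s=\frac12\left(\frac1{\tilde v_2}+\frac1{\tilde v_1}\right),\qquad d=\frac12\left(\frac1{\tilde v_2}-\frac1{\tilde v_1}\right),\qquad \rho=\frac{\bar v_2-\bar v_1}{\kappa(\tilde v_1-\tilde v_2)}.
$$

If $\tilde v_1=\tilde v_2$, then $d=0$ and $\rho$ is immaterial. A wall converts a fast mode into a slow one with probability $1-\rho^2$. For each $k\ge1$ and each sign there is exactly one frequency, the fixed point of the contraction

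$$
\omega\mapsto\frac{\pi k\pm\arcsin(\rho\sin\omega Ld)}{Ls}.
$$

Since $u_j=\kappa\bar v_j$, Eq. (15) reads

$$
\kappa^2\le\frac{4E_C}{E_{\rm ring}}\le1. \tag{19}
$$

Three regimes occur.

1. For $\lambda=0$ there is no conversion, and we recover the towers of Ref. [7].
2. For $\bar v_1=\bar v_2$ and $\lambda\neq0$ the conversion is complete. The spectrum consists of two degenerate towers with the velocity $2\tilde v_1\tilde v_2/(\tilde v_1+\tilde v_2)$, which is not a bulk velocity.
3. For $\lambda(\bar v_1-\bar v_2)\ne0$ the spectrum is not a union of two towers $\{2\pi k/T_j\}_{k\ge1}$, whatever $T_1$ and $T_2$. If $\tilde v_1/\tilde v_2$ is also irrational, the spectrum contains no infinite arithmetic progression.

The last two statements are proved in Sec. S3. Such aperiodic spectra are known from Fourier quasicrystals [15].

As an example, take $v_1=v_2$, $q_1=3/5$ and $q_2=0$. Then $\tilde v_1=2\tilde v_2$, $\rho=1/3$ and $\kappa^2=9/10$. The frequencies are the positive numbers $2\pi\tilde v_1(k+a)/L$ with $k\in\mathbb Z$ and

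$$
a=0,\ 0,\ \pm a_1,\ \pm a_2,\qquad \pi a_1=\arctan\sqrt2,\qquad \pi a_2=\arctan\sqrt5 .
$$

Summing these progressions directly gives $4E_C/E_{\rm ring}=8-16\sum_ja_j(1-a_j)\approx0.9008$, in agreement with Eq. (19).

## III. Correlation Functions

The density operator consists of $\phi'/\pi$ and the harmonics $e^{2im\cdot\phi}$ with $m\in\mathbb Z^n$. We work in the ground state of a fixed sector $N$ and regularize by weighting each mode with $e^{-\epsilon\omega_k/2}$. Let $F_m(x)=\langle e^{2im\cdot\phi(x)}\rangle$, and let

$$
C(x,y,t)=\sum_kf_k(x)f_k(y)^\dagger e^{-\omega_k(\epsilon+it)}
$$

be the connected correlator of $\phi$. By Wick's theorem,

$$
\left\langle e^{2im\cdot\phi(x,t)}e^{2il\cdot\phi(y,0)}\right\rangle=F_m(x)F_l(y)\,e^{-4m^TC(x,y,t)\,l}. \tag{20}
$$

The long-wavelength density correlator is $\partial_x\partial_yC/\pi^2$. It remains to evaluate $C$ and $F_m$.

### A. Density-Density Correlations

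On the semi-infinite line, every solution is generated by a single $n$-component function $\zeta(t)$,

$$
\psi_\pm(x,t)=\pm\sum_aE_a^\pm\,\zeta(t\mp x/c_a^\pm),\qquad H=\frac1{2\pi}\int_{-\infty}^\infty|\partial_t\zeta|^2\,dt,
$$

up to constants. Thus $\zeta$ is a free chiral boson, with $\langle\zeta_i(t)\zeta_j(0)\rangle=-\frac12\delta_{ij}\ln(\epsilon+it)+\text{const}$. It follows that

$$
C=-\frac14\sum_{\mu,\mu'=\pm}\sum_{a,a'}\mu\mu'\,\mathcal K^{1/2}E_a^{\mu}E_{a'}^{\mu'}\mathcal K^{1/2}\,\ln\left[\epsilon+i\left(t-\frac{\mu x}{c_a^\mu}+\frac{\mu'y}{c_{a'}^{\mu'}}\right)\right]. \tag{21}
$$

Mode conversion produces singularities on the mixed light cones $t=x/c_a^++y/c_{a'}^-$. For two chains these include $t=x/\tilde v_1+y/\tilde v_2$, which is absent at fine-tuning when $\tilde v_1\neq\tilde v_2$.

At the wall, $\theta=-\sqrt2\,\mathcal K^{-1/2}\zeta+\text{const}$. The operator $e^{im\cdot\theta}$ therefore has boundary dimension $\frac12m^T\mathcal K^{-1}m$.

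For finite $L$ we use the Laplace transform of the retarded commutator. For $\nu>0$ we define $\Gamma$ by

$$
\sum_k\left[\frac{f_k(x)f_k(y)^\dagger}{\omega_k-i\nu}+\frac{f_k(x)^*f_k(y)^T}{\omega_k+i\nu}\right]=\frac{\pi}{2\nu}\,\mathcal K^{1/2}\,\Gamma(x,y;\nu)\,\mathcal K^{1/2}. \tag{22}
$$

The series converges absolutely and uniformly, by Eq. (13) and $|f_k|^2=O(1/\omega_k)$.

The commutator is the classical solution with initial data $\phi=0$ and $\Pi=\delta(x-y)$. Hence $\Gamma=J_++J_-$, where the rescaled Laplace transforms of the currents solve

$$
\nu A_\pm J_\pm\pm J_\pm'=\delta(x-y),\qquad J_++J_-=0\ \text{ at }x=0,L .
$$

Write $r_x=e^{-\nu xA_+}$ and $\ell_x=e^{-\nu xA_-}$, and let $p_<=r_y\ell_y$ and $p_>=\ell_{L-y}r_{L-y}$. The outgoing amplitudes $\xi_+=J_+(y^+)$ and $\xi_-=J_-(y^-)$ obey $\xi_+=1-p_<\xi_-$ and $\xi_-=1-p_>\xi_+$. Solving these equations gives

$$
\Gamma(x,y;\nu)=\begin{cases}(r_{x-y}-\ell_{L-x}r_{L-y})(1-p_<p_>)^{-1}(1-p_<),&x\ge y,\\[2pt](\ell_{y-x}-r_x\ell_y)(1-p_>p_<)^{-1}(1-p_>),&x\le y.\end{cases} \tag{23}
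$$

Fourier inversion of Eq. (22) yields, for $\tau>0$,

$$
\sum_kf_k(x)f_k(y)^\dagger e^{-\omega_k\tau}=\int_0^\infty\frac{d\nu}{4\nu}\,\mathcal K^{1/2}\left[e^{-i\nu\tau}\Gamma(x,y;\nu)+e^{i\nu\tau}\Gamma(y,x;\nu)^T\right]\mathcal K^{1/2}. \tag{24}
$$

Equal-time and imaginary-time correlations are thereby reduced to one integral of elementary functions.

### B. Friedel Oscillations

For $m\neq0$, let $\Delta_m=m^T\mathcal Km$ and $e=\mathcal K^{1/2}m/\sqrt{\Delta_m}$. We have $|F_m|=\exp[-2m^TC(x,x,0)m]$. We insert Eq. (24) with $\tau=\epsilon$, and subtract the integral

$$
\int_0^\infty\frac{d\nu}{\nu}\cos(\epsilon\nu)\left(1-e^{-\nu t_0}\right)=\frac12\ln\left(1+\frac{t_0^2}{\epsilon^2}\right),
$$

where $t_0>0$ is arbitrary. The remainder converges absolutely, so that as $\epsilon\to0$

$$
F_m(x)=e^{2im\cdot\phi_{\rm cl}(x)}\left(\frac{\epsilon}{t_m(x)}\right)^{\Delta_m}[1+o(1)], \tag{25}
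$$

$$
\ln\frac{t_m(x)}{t_0}=\int_0^\infty\frac{d\nu}\nu\left[e^T\Gamma(x,x;\nu)\,e-1+e^{-\nu t_0}\right]. \tag{26}
$$

To expand near a wall, we rewrite Eq. (23) at $y=x$ as

$$
\Gamma(x,x;\nu)=(1-p_<)-(1-p_<)\,p_>(1-p_<p_>)^{-1}(1-p_<).
$$

The first term gives Frullani integrals. In the second, $1-p_<=\nu xA+O(x^2)$ and $p_>\to P$. For $x\le L/2$, its contribution to the integrand is bounded by a constant times $x^2\nu/(e^{c\nu}-1)$ with some $c>0$. Dominated convergence then gives

$$
\ln t_m(x)=\sum_{a,a'}\left(e^TE_a^+E_{a'}^-e\right)\ln\left(\frac x{c_a^+}+\frac x{c_{a'}^-}\right)-x^2\,e^T\mathcal Be+o(x^2), \tag{27}
$$

$$
\mathcal B=\int_0^\infty\nu\,AP(1-P)^{-1}A\,d\nu .
$$

The weights in the first term sum to one, so the oscillations decay as $x^{-\Delta_m}$. For two chains, the exponents of $\cos2\phi_j$ are the $\mathcal K_j$ of Eq. (17). Detuning lowers them by the factor $\kappa$ relative to $K_j/\sqrt{1-q_j^2}$.

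Since $\partial_\nu h=L\,\mathrm{tr}[AP(1-P)^{-1}]$, an integration by parts gives the sum rule

$$
\mathrm{tr}\left(A^{-1}\mathcal B\right)=-\frac{2\pi}{L}E_C . \tag{28}
$$

This is a multi-velocity version of the relation between distant-wall corrections and the Casimir energy [16]. It leads to our second criterion. *The following statements are equivalent.*

(i) $[V_+,V_-]=0$.

(ii) The frequencies are $\pi ku_a/L$, with $k\ge1$ and $a=1,\dots,n$.

(iii) $E_C=-\pi\sum_au_a/(24L)$.

(iv) For every nonzero $m\in\mathbb Z^n$, $t_m(x)$ is proportional to $\sin(\pi x/L)$.

Under (i), $R(\omega)=e^{i\omega LA}$, which gives (ii). Equation (14) turns (ii) into (iii), and the equality case of Eq. (15) turns (iii) into (i).

Under (i), the mode functions are $\mathcal K^{1/2}e_a\sin(\pi kx/L)/\sqrt k$ up to phases, where the $e_a$ are common orthonormal eigenvectors of $V_\pm$. The mode sum is then elementary and gives

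$$
t_m(x)=\frac{2L}{\pi}\sin\frac{\pi x}{L}\prod_au_a^{-(e\cdot e_a)^2},
$$

which is (iv).

Finally, assume (iv). Equation (27) gives $e^T\mathcal Be=\pi^2/(6L^2)$ for a dense set of unit vectors $e$. The symmetric part of $\mathcal B$ is therefore $\pi^2/(6L^2)$ times the identity, and Eq. (28) reduces to (iii). This proves the equivalence.

For two chains, $A$ and $\mathcal K$ are diagonal, so Eq. (28) involves only the two leading harmonics. At least one of their envelopes thus departs from the chord form whenever $\lambda(\bar v_1-\bar v_2)\ne0$.

## IV. Conclusion and Outlook

We have diagonalized the open Schulz-Shastry liquid, and its general $n$-channel extension, throughout the strictly stable region. Fine-tuning is not needed for a consistent Dirichlet problem. It is instead the exact condition for the Casimir energy to equal one quarter of its value on the ring. For any other coupling, a central charge read off with the usual open-chain formula and the bulk velocities comes out too small.

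The familiar towers and chord functions require only the weaker condition $[V_+,V_-]=0$. For two chains, this adds the hypersurface $\bar v_1=\bar v_2$ to the fine-tuned one.

As in Ref. [7], the Dirichlet wall conserves each particle number separately. If tunneling between the channels is allowed at the wall, it has dimension $\frac12(\mathcal K_1^{-1}+\mathcal K_2^{-1})$. For the zigzag parameters this equals $\sqrt{1-\alpha^2/\pi^2}$, so the perturbation is relevant for $\alpha\neq0$. We leave the resulting boundary flow open. We have also not decided whether, for $n\ge3$, noncommuting velocity matrices can produce $n$ towers with velocities other than the $u_a$.

## Supplemental Material

### S1. Completeness and Commutation Relations

The currents $j=(j_+,j_-)$ are in one-to-one correspondence with $\Phi'$. We equip $L^2([0,L];\mathbb C^{2n})$ with the product

$$
\langle j,\tilde j\rangle=\frac1\pi\int_0^L\sum_\pm j_\pm^\dagger A_\pm\tilde j_\pm\,dx,
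$$

so that $H=\frac12\langle j,j\rangle$. Time evolution is generated by $\mathcal Dj=(-V_+j_+',V_-j_-')$, defined on $H^1$ functions with $j_++j_-=0$ at both ends. Integration by parts shows that $\mathcal D$ is skew-symmetric.

For real $\nu\neq0$, the equation $(\nu-\mathcal D)j=f$ is a linear boundary-value problem. It is uniquely solvable because $1-R(i\nu)$ is invertible. Hence $\mathcal D$ is skew-adjoint. Its resolvent is compact because its domain lies in $H^1$. Its eigenfunctions therefore form a complete orthogonal system.

The kernel of $\mathcal D$ consists of the constants $j_+=-j_-$. These have constant $\phi'$ and $W\theta'+B\phi'=0$, hence energy $L\phi'^T\bar U\phi'/2\pi$. This is the first term of Eq. (12). The orthogonal complement is defined by $\int_0^L\phi'\,dx=0$, which describes fluctuations that vanish at both walls. Passing to it shifts $\phi$ and $\Pi$ by fixed functions within each sector $N$, so the commutators are unchanged.

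On the complement, the eigenfunctions are the modes $\mathsf F_k$ of Sec. II B and their complex conjugates. The chosen normalization gives $\langle\mathsf F_k,\mathsf F_l\rangle=\omega_k\delta_{kl}$. Consider the symplectic form

$$
\Omega(\mathsf F,\mathsf G)=\int_0^L(\phi_{\mathsf F}\cdot\Pi_{\mathsf G}-\Pi_{\mathsf F}\cdot\phi_{\mathsf G})\,dx .
$$

Because $\phi_{\mathsf G}$ vanishes at the walls, an integration by parts gives $\Omega(\mathcal D\mathsf F^*,\mathsf G)=\langle\mathsf F,\mathsf G\rangle$. With $\mathcal D\mathsf F_k=-i\omega_k\mathsf F_k$ we obtain $\Omega(\mathsf F_k^*,\mathsf F_l)=-i\delta_{kl}$ and $\Omega(\mathsf F_k,\mathsf F_l)=0$. The expansion coefficients therefore obey $[\beta_k,\beta_l^\dagger]=\delta_{kl}$ and $[\beta_k,\beta_l]=0$, and Eq. (12) follows.

### S2. Regularized Frequency Sum

The function $D(\nu)=e^{\nu T/2}\det[1-P(\nu)]$ is entire and of exponential type. From $P(-\nu)=[P(\nu)^T]^{-1}$ and $\det P=e^{-\nu T}$ we get $D(-\nu)=(-1)^nD(\nu)$. Its zeros and their orders were found in Sec. II B. Hadamard's theorem gives

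$$
D(\nu)=\nu^n\det(LA)\prod_k\left(1+\frac{\nu^2}{\omega_k^2}\right). \tag{S1}
$$

For $\nu>0$ the logarithmic derivative is

$$
\frac n\nu+\sum_k\frac{2\nu}{\nu^2+\omega_k^2}=\frac T2+\partial_\nu h .
$$

We extend both sides as odd functions of $\nu$. By Eq. (13) the series converges as a tempered distribution, so we may take the sine transform term by term. For $\epsilon>0$ this gives

$$
\frac n2+\sum_ke^{-\epsilon\omega_k}=\frac{T}{2\pi\epsilon}+\frac1\pi\int_0^\infty\sin(\epsilon\nu)\,\partial_\nu h\,d\nu .
$$

The function $\nu\,\partial_\nu h$ is bounded and decays exponentially. We can therefore apply $-\frac12\partial_\epsilon$ under the integral and let $\epsilon\to0$ there. Using $\int\nu\,\partial_\nu h\,d\nu=-\int h\,d\nu$ gives Eq. (14).

### S3. Parameters and Spectrum of Two Chains

Let $w_j=v_jK_j$. Equations (2) and (3) give

$$
\bar U=\mathrm{diag}(\bar v_j^2/w_j),\qquad B_{12}=v_2q_2\sqrt{w_1/w_2},\qquad B_{21}=v_1q_1\sqrt{w_2/w_1}.
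$$

The matrices in Eq. (17) satisfy $\mathcal K_j=\kappa w_j/\bar v_j$, $\det V_\pm=\bar v_1\bar v_2$ and $A=\mathrm{diag}(2/\kappa\bar v_j)$. This verifies the first and third lines of Eq. (7). The second line reads

$$
B_{12}+w_1\Theta_{12}=\frac{\lambda\bar v_2}{\sigma}\sqrt{\frac{w_1}{w_2}},\qquad B_{21}-w_2\Theta_{12}=\frac{\lambda\bar v_1}{\sigma}\sqrt{\frac{w_2}{w_1}},
$$

and Eq. (17) solves both equations. Since Eq. (7) determines $M$, uniqueness proves Eq. (17).

In terms of Pauli matrices, $A_\pm=s+d(\rho\sigma_z\pm\bar\rho\sigma_x)$, where $\bar\rho=2b/(\tilde v_1-\tilde v_2)$ and $\rho^2+\bar\rho^2=1$. The fast right-moving eigenvector has squared overlap $\bar\rho^2$ with the slow left-moving one, which is the conversion probability. Multiplying the exponentials gives $\det R=e^{4i\omega Ls}$ and $\mathrm{tr}R=2e^{2i\omega Ls}(1-2\rho^2\sin^2\omega Ld)$. Hence

$$
\det[1-R(\omega)]=-4e^{2i\omega Ls}\left(\sin^2\omega Ls-\rho^2\sin^2\omega Ld\right), \tag{S2}
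$$

which is Eq. (18).

Now let $\lambda(\bar v_1-\bar v_2)\neq0$, so that $d>0$ and $0<\rho^2<1$. Suppose the spectrum were two towers $\{2\pi k/T_j\}$. Equations (13) and (S1) would then give $\det(1-P)=\prod_j(1-e^{-\nu T_j})$, whose leading correction at large $\nu$ has an integer coefficient. By Eq. (S2), the leading correction is $-\rho^2e^{-2\nu L/\tilde v_1}$, a contradiction.

Finally, let $\tilde v_1/\tilde v_2$, and hence $s/d$, be irrational. Every frequency solves

$$
\cos2\omega Ls-\rho^2\cos2\omega Ld=1-\rho^2 .
$$

Along a progression $\omega_0+k\delta$, this would be a linear relation with nonzero coefficients among the sequences $1$, $y_s^{\pm k}$ and $y_d^{\pm k}$, where $y_s=e^{2i\delta Ls}$ and $y_d=e^{2i\delta Ld}$. Distinct geometric sequences are linearly independent. The constant term can thus cancel only if $y_s=1$ or $y_d=1$. The other number is then not a root of unity, so its two sequences cannot cancel. No such progression exists.
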